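\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Boundary integrability by truncation]{Boundary integrability for the fractional $p$-Laplacian by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R09, 35B65, 35J60}
\keywords{fractional $p$-Laplacian, Reifenberg flat, boundary regularity, level sets}

\begin{abstract}
We give a short, self-contained proof of the theorem of Byun, Kim and Song on the sharp integrability of $u/d^s$ for fractional $p$-Laplace equations in Reifenberg flat domains. The equation is tested with a truncation of $u$ minus a multiple of the weighted distance, and the resulting level set inequality is integrated. No regularity theory, auxiliary Dirichlet problem, compactness argument, maximal function or Sobolev embedding is needed. Only the exterior half of the Reifenberg condition is used.
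\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $s\in(0,1)$, $p\in(1,\infty)$, and let $\Omega\subset\R^n$ be open. We study weak solutions of
\begin{equation}\label{eq.main}
\left\{
\begin{alignedat}{2}
(-\Delta_p)^s u&=f&&\qquad\text{in }\Omega\cap B_2,\\
u&=0&&\qquad\text{in }B_2\setminus\Omega,
\end{alignedat}
\right.
\end{equation}
where
\[
(-\Delta_p)^su(x)=\mathrm{p.v.}\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy .
\]
The question is how the integrability of $f$ passes to the quotient $u/d_\Omega^s$, with $d_\Omega(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$, when $\partial\Omega$ is rough.

In regular domains this quotient is well understood. For bounded $f$ and $C^{1,1}$ domains, it is H\"older continuous by Ros-Oton and Serra \cite{RS14} when $p=2$, and by Iannizzotto, Mosconi and Squassina \cite{IMS16,IMS20,IM24} for general $p$. Iannizzotto and Mosconi \cite{IM26} have recently extended this to $f\in L^q$ with $q>n/s$. For $q<n/s$ the quotient can be unbounded. Its optimal integrability was found by Byun, Kim and Kumar \cite{BKK24} for $p=2$ and $C^{1,\alpha}$ domains.

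In domains that are merely flat in the sense of Reifenberg \cite{Rei60}, Prade \cite{Pra25} used barriers to prove $C^{s-\varepsilon}$ regularity for linear equations. Byun, Kim and Song \cite{BKS25} then treated all $p\in(1,\infty)$. Their first and basic theorem is the sharp $L^m$ estimate for $u/d_\Omega^s$, from which they derive Sobolev, H\"older and gradient bounds. More recently, Nystr\"om \cite{Nys26} established boundary Harnack inequalities in such domains for $2\le p<2/(1-s)$.

The only proof of the $L^m$ estimate known to us is the one in \cite{BKS25}, which follows the perturbation scheme of \cite{CP98,BW04}. It combines energy and supremum estimates, boundary regularity in a half-space, a comparison with the homogeneous problem, a second comparison obtained by compactness, and a covering argument for maximal functions. The purpose of this paper is to prove the same estimate directly from the weak formulation, with none of these tools.

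\subsection{Assumptions and main result}

We need flatness from one side only.

\begin{definition}\label{def.flat}
Let $\delta\in(0,1/2]$ and $R_0>0$. An open set $\Omega$ is \emph{exterior $(\delta,R_0)$-flat} if, for every $z\in\partial\Omega$ and $r\in(0,R_0]$, there is a unit vector $e$ such that
\begin{equation}\label{eq.flat}
\Omega\cap B_r(z)\subset\{y:(y-z)\cdot e>-\delta r\}.
\end{equation}
\end{definition}

\begin{remark}
A $(\delta,R_0)$-Reifenberg flat domain satisfies \eqref{eq.flat} and, in addition, contains the set $B_r(z)\cap\{y:(y-z)\cdot e>\delta r\}$. Without this second requirement, every convex open set qualifies for all $\delta$ and $R_0$. One-sided conditions of Reifenberg type have been used before for local equations; see for instance \cite{LXZ19}.
\end{remark}

Our notion of solution is that of \cite{BKS25}. Let $p_*=np/(np-n+sp)$ if $sp<n$, and let $p_*$ be any number in $(1,\infty)$ otherwise. We write $X_0^{s,p}(U)$ for the functions in $W^{s,p}(\R^n)$ that vanish outside $U$, and $L^{p-1}_{sp}(\R^n)$ for those with $\int_{\R^n}|u(y)|^{p-1}(1+|y|)^{-n-sp}\,dy<\infty$.

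\begin{definition}
Let $f\in L^{p_*}(\Omega\cap B_2)$. A function $u\in W^{s,p}(B_2)\cap L^{p-1}_{sp}(\R^n)$ is a \emph{weak solution} of \eqref{eq.main} if $u=0$ in $B_2\setminus\Omega$ and
\begin{equation}\label{eq.weak}
\iint_{\R^{2n}}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(\phi(x)-\phi(y))}{|x-y|^{n+sp}}\,dx\,dy=\int_{\Omega\cap B_2}f\phi\,dx
\end{equation}
for all $\phi\in X_0^{s,p}(\Omega\cap B_2)$.
\end{definition}

The size of a solution is measured by
\[
\widetilde E(u;B_2)=\left(\frac{1}{|\Omega\cap B_2|}\int_{\Omega\cap B_2}|u|^{p-1}\,dx\right)^{\frac1{p-1}}
+\left(2^{sp}\int_{\R^n\setminus B_2}\frac{|u(y)|^{p-1}}{|y|^{n+sp}}\,dy\right)^{\frac1{p-1}}.
\]

\begin{theorem}\label{thm.main}
Let $q\in[p_*,n/s)$ and $m=nq(p-1)/(n-sq)$. There is $\delta=\delta(n,s,p,q)>0$ with the following property. If $\Omega$ is exterior $(\delta,R_0)$-flat for some $R_0>0$, in particular if it is $(\delta,R_0)$-Reifenberg flat, then every weak solution of \eqref{eq.main} with $f\in L^q(\Omega\cap B_2)$ satisfies
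\[
\|u/d_\Omega^s\|_{L^m(\Omega\cap B_1)}\le c\left(\widetilde E(u;B_2)+\|f\|_{L^q(\Omega\cap B_2)}^{1/(p-1)}\right),
\]
where $c=c(n,s,p,q,R_0)$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[(i)] For Reifenberg flat domains this is the first theorem of \cite{BKS25}, with the same range of exponents and the same dependence of $\delta$ and $c$. One argument covers the cases $p<2$ and $p\ge2$, the cases $sp<n$ and $sp\ge n$, and the endpoint $q=p_*$.
\item[(ii)] The applications in \cite[Section 6]{BKS25} rely on Sections 3--5 of that paper only through this theorem, so the proof below can replace those sections. We do not reprove the applications.
\end{itemize}
\end{remark}

\subsection{Techniques}

We describe the idea without the localization. Write $d=d_\Omega$ and $V=u_+/d^s$, and test the equation with
\[
\phi=\min\{(u-td^s)_+,h\},\qquad h\approx t\,|\{V>t\}|^{s/n}.
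\]
If $\phi(x)>\phi(y)$, then $u(x)-u(y)\ge t(d^s(x)-d^s(y))$. By monotonicity we may therefore replace $u$ by $td^s$ in \eqref{eq.weak}, at the price of a nonnegative remainder. Three observations complete the argument.
\begin{enumerate}
\item Discard the pairs for which $d^s(y)/d^s(x)$ is within about $\eta$ of $1$. Since $d$ is Lipschitz, this costs only $c\,\eta^{p(1-s)}t^p|\{V>t\}|$.
\item For what remains of the operator, $(x_n)_+^s$ is a \emph{strict} supersolution, and no principal value is involved. By dominated convergence, $d^s$ is still a supersolution near $\partial\Omega$ if $\delta$ is small.
\item A point where $V>\Lambda t$, with $\Lambda$ a fixed constant, has a definite proportion of nearby points where $\phi=0$. Either they lie outside $\Omega$, or they exist because $\{V>t\}$ has small measure. These pairs bound the remainder from below.
\end{enumerate}
The outcome is
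\[
|\{V>\Lambda t\}|\le c\,t^{1-p}|\{V>t\}|^{s/n}\int_{\{V>t\}}|f|\,dx+\varepsilon|\{V>t\}|,
\]
and integration against $t^{m-1}\,dt$ gives the $L^m$ bound. To localize, we multiply $d^s$ by a weight that blows up on a sphere.

Several ingredients are borrowed. Estimating distribution functions through truncations is classical; see Talenti \cite{Tal79} and Boccardo and Gallou\"et \cite{BG89}. The computation in Lemma~\ref{lem.half} is a variant of the one by which $x_+^s$ is shown to be a solution in \cite{IMS16}. Comparing $d$ with the distance to a half-space is the method of Brasco and Cinti \cite[Proposition 3.2]{BC18} for convex sets, and barriers in $C^1$ and Reifenberg flat domains appear for linear equations in \cite{RS17,Pra25}. The third observation merges two known devices: the proof of the fractional Hardy inequality from exterior density (see \cite[Section 2.2]{IM26} and its references), and the lower bound of Savin and Valdinoci for the kernel outside a set of given measure (see \cite[Lemma 6.1]{DPV12}). The last iteration over radii is that of \cite[Lemma 6.1]{Giu03}. Everything we use is proved below.

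\section{Preliminaries}

\subsection{Notation}

The letter $c\ge1$ denotes constants that depend only on $n,s,p$, and in Section~\ref{sec.proof} also on $q$. A subscript, as in $c_\eta$, indicates one further dependence. None of these constants depends on $R_0$. We write
\[
J(\tau)=|\tau|^{p-2}\tau,\qquad K=K(x,y)=|x-y|^{-n-sp},
\]
and omit $dx\,dy$ in double integrals. For a set $\mathcal A\subset\R^{2n}$ we put $\mathcal A_x=\{y:(x,y)\in\mathcal A\}$. We extend $f$ by zero outside $\Omega\cap B_2$.

From now on $\Omega$ is exterior $(\delta,R_0)$-flat. Decreasing $R_0$, we assume that $R_0\le1/4$. We work with the $1$-Lipschitz function
\[
d=\min\{d_\Omega,1\}.
\]
Since $d\le d_\Omega$, it suffices to estimate $u/d^s$.

\subsection{Basic properties of exterior flat sets}

Flatness enters the proof only through the next lemma.

\begin{lemma}\label{lem.geo}
Let $x\in\Omega$ and $d(x)\le R_0$.
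\begin{itemize}
\item[(i)] We have $|B_{2d(x)}(x)\setminus\Omega|\ge d(x)^n/c$.
\item[(ii)] If $\kappa\in(0,1/4]$, $\delta\le\kappa^2/4$ and $4d(x)\le\kappa R_0$, then there is a unit vector $e$ such that
\[
d(x+d(x)\xi)\le d(x)(1+\kappa+\xi\cdot e)_+\qquad\text{for }|\xi|<1/\kappa.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose $z\in\partial\Omega$ with $|x-z|=d(x)$. By \eqref{eq.flat} with $r=d(x)$, the cap $\{y\in B_r(z):(y-z)\cdot e\le-r/2\}$ lies in $B_{2d(x)}(x)\setminus\Omega$. This proves (i).

For (ii), use \eqref{eq.flat} with $r=4d(x)/\kappa$. Let $y=x+d(x)\xi$, so that $|y-z|<r/2$, and put
\[
\lambda=((y-z)\cdot e+\delta r)_+,\qquad y'=y-\lambda e.
\]
Then $(y'-z)\cdot e\le-\delta r$ and $|y'-z|\le|y-z|+\delta r<r$. Hence $y'\notin\Omega$, and so $d(y)\le\lambda$. The claim follows because $(x-z)\cdot e\le d(x)$ and $\delta r\le\kappa d(x)$.
\end{proof}

The following consequence serves only to show that certain integrals are finite.

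\begin{lemma}\label{lem.finite}
If $u\in W^{s,p}(B_2)$ vanishes in $B_2\setminus\Omega$, then $u/d^s\in L^p(\Omega\cap B_{5/4})$.
\end{lemma}

\begin{proof}
Let $x\in\Omega\cap B_{5/4}$. If $d(x)\le R_0$, then $B_{2d(x)}(x)\subset B_2$, and Lemma~\ref{lem.geo}(i) gives
\[
|u(x)|^pd(x)^{-sp}\le c\int_{B_2}|u(x)-u(y)|^pK\,dy.
\]
Otherwise $|u(x)|d(x)^{-s}\le R_0^{-s}|u(x)|$. Now integrate in $x$.
\end{proof}

\section{A barrier in nonsmooth domains}\label{sec.barrier}

Fix $\eta\in(0,1/2]$. For $\tau\ge0$ define
\[
H(\tau)=\begin{cases}0&\text{if }1-\eta<\tau<(1-\eta)^{-1},\\ J(1-\tau)&\text{otherwise.}\end{cases}
\]
This function is nonincreasing. We begin with the half-space.

\begin{lemma}\label{lem.half}
For every unit vector $e$,
\[
\int_{\R^n}H\big((1+\xi\cdot e)_+^s\big)\,\frac{d\xi}{|\xi|^{n+sp}}>0.
\]
\end{lemma}

\begin{proof}
The integrand vanishes near the origin and is $O(|\xi|^{-n-s})$ at infinity. Integrating out the directions orthogonal to $e$ leaves a positive multiple of $\int_\R H(\tau_+^s)|1-\tau|^{-1-sp}\,d\tau$. Let $\alpha=(1-\eta)^{1/s}$. The half-line $\tau<0$ contributes $1/(sp)$. On $(1/\alpha,\infty)$ we substitute $\tau\mapsto1/\tau$. This gives
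\[
\int_\R\frac{H(\tau_+^s)}{|1-\tau|^{1+sp}}\,d\tau
=\frac1{sp}+\int_0^\alpha\frac{(1-\tau^s)^{p-1}(1-\tau^{s-1})}{(1-\tau)^{1+sp}}\,d\tau
=\frac1{sp}\,\frac{(1-\alpha^s)^p}{(1-\alpha)^{sp}}>0,
\]
because the second integrand is the derivative of $(sp)^{-1}(1-\tau^s)^p(1-\tau)^{-sp}$.
\end{proof}

Now fix radii $1\le\rho<R\le1+R_0$, and let
\[
N=\frac{n+sp}{1-s},\qquad \ell(x)=\min\{(R-|x|)_+,R-\rho\}.
\]
The function $\ell$ is $1$-Lipschitz and $\ell\le R_0$. On $B_R$ we define the weight $g$, the barrier $W$ and the length $\zeta$ by
\[
g=\Big(\frac{R-\rho}{\ell}\Big)^N,\qquad W=g\,d^s,\qquad\zeta=\min\{d,\ell\}.
\]
Thus $g\ge1$, with $g=1$ in $B_\rho$, and $W\le g$. We use the barrier only on the set of pairs
\[
\cP=\{(x,y):2|x-y|<\min\{\ell(x),\ell(y)\}\}\subset B_R\times B_R,
\]
which we divide into small and large jumps:
\[
\cS=\{(x,y)\in\cP:|W(x)-W(y)|<\eta\max\{W(x),W(y)\}\},\qquad\cL=\cP\setminus\cS.
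\]
All three sets are symmetric, and
\begin{equation}\label{eq.inP}
|x-y|<\ell(x)/3\quad\Longrightarrow\quad(x,y)\in\cP.
\end{equation}

Let $x\in\Omega\cap B_R$. For $y\in\cP_x$ we have $g(y)\le2^Ng(x)$ and $|g(x)-g(y)|\le cg(x)|x-y|/\ell(x)$. Together with the inequality $|1-\tau^s|\le|1-\tau|$ for $\tau\ge0$, this gives
\begin{equation}\label{eq.W}
\frac{W(y)}{W(x)}\le2^N\Big(1+\frac{|x-y|}{d(x)}\Big)^s
\quad\text{and}\quad
\frac{|W(x)-W(y)|}{W(x)}\le c\,\frac{|x-y|}{\zeta(x)}
\qquad\text{for }y\in\cP_x.
\end{equation}
By \eqref{eq.inP} and the second inequality in \eqref{eq.W},
\begin{equation}\label{eq.sep}
|x-y|\ge\eta\,\zeta(x)/c\qquad\text{for all }y\in\R^n\setminus\cS_x.
\end{equation}

\begin{lemma}\label{lem.barrier}
There is $\delta=\delta(n,s,p,\eta)>0$ such that, if $\Omega$ is exterior $(\delta,R_0)$-flat, then for all $x\in\Omega\cap B_R$ and $\gamma\in\{p,\,p-1+s\}$,
\begin{align}
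\int_{\cS_x}|W(x)-W(y)|^\gamma K\,dy&\le c\,\eta^{\gamma-sp}\,W(x)^\gamma\zeta(x)^{-sp},\label{eq.small}\\
\int_{\cL_x}|W(x)-W(y)|^{p-1}K\,dy&\le c_\eta W(x)^{p-1}\zeta(x)^{-sp},\label{eq.large}\\
\int_{\cL_x}J(W(x)-W(y))K\,dy&\ge-c_\eta\,g(x)^{p-1}\ell(x)^{-sp}.\label{eq.super}
\end{align}
\end{lemma}

\begin{proof}
On $\cS_x$ we have $|W(x)-W(y)|\le cW(x)\min\{\eta,|x-y|/\zeta(x)\}$. Both values of $\gamma$ exceed $sp$, so integration gives \eqref{eq.small}. On $\cL_x$ we have $|W(x)-W(y)|\le cW(x)(1+|x-y|/\zeta(x))^s$. Since $s(p-1)<sp$, this and \eqref{eq.sep} give \eqref{eq.large}.

To prove \eqref{eq.super}, define for $\kappa\in(0,1/4]$ and a unit vector $e$
\[
Z_\kappa(\xi)=\begin{cases}(1-\kappa)^{-N}(1+\kappa+\xi\cdot e)_+^s&\text{if }|\xi|<1/\kappa,\\ 2^N(1+|\xi|)^s&\text{if }|\xi|\ge1/\kappa.\end{cases}
\]
As $\kappa\to0$, we have $H(Z_\kappa(\xi))\to H((1+\xi\cdot e)_+^s)$ outside two hyperplanes. For small $\kappa$, these functions vanish on a fixed ball about the origin and are bounded in absolute value by $c(1+|\xi|)^{s(p-1)}$. By dominated convergence and Lemma~\ref{lem.half}, we can fix $\kappa=\kappa(n,s,p,\eta)$ such that
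\begin{equation}\label{eq.Z}
\int_{\R^n}H(Z_\kappa(\xi))\,\frac{d\xi}{|\xi|^{n+sp}}\ge0.
\end{equation}
By rotation, this integral does not depend on $e$. We take $\delta=\kappa^2/4$.

If $d(x)>\kappa^2\ell(x)$, then $\zeta(x)\ge\kappa^2\ell(x)$, and \eqref{eq.super} follows from \eqref{eq.large}.

Suppose that $d(x)\le\kappa^2\ell(x)$. Then Lemma~\ref{lem.geo}(ii) applies. Take $e$ from that lemma and write $y=x+d(x)\xi$. For $|\xi|<1/\kappa$ we have $|x-y|<\kappa\ell(x)$, so that $y\in\cP_x$ and $g(y)\le(1-\kappa)^{-N}g(x)$. Hence $W(y)/W(x)\le Z_\kappa(\xi)$. By \eqref{eq.W}, the same bound holds for the remaining $y\in\cP_x$. For $y\notin\cP_x$ we have $|\xi|\ge1/\kappa$, and so $H(Z_\kappa(\xi))\le0$. As $H$ is nonincreasing,
\[
\int_{\cL_x}J(W(x)-W(y))K\,dy
=W(x)^{p-1}\int_{\cP_x}H\Big(\frac{W(y)}{W(x)}\Big)K\,dy
\ge\frac{W(x)^{p-1}}{d(x)^{sp}}\int_{\R^n}H(Z_\kappa(\xi))\,\frac{d\xi}{|\xi|^{n+sp}}.
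\]
The right-hand side is nonnegative by \eqref{eq.Z}.
\end{proof}

\section{Level set estimates}\label{sec.level}

In this section $u$ is a weak solution of \eqref{eq.main} with $\widetilde E(u;B_2)\le1$. Since $u$ vanishes in $B_2\setminus\Omega$ and $R\le5/4$, this implies
\begin{equation}\label{eq.tail}
\int_{B_2}|u|^{p-1}\,dx\le c
\quad\text{and}\quad
\int_{\{|x-y|\ge\ell(x)/3\}}|u(y)|^{p-1}K\,dy\le c\,\ell(x)^{-n-sp}\quad\text{for }x\in B_R.
\end{equation}
Let $V=u_+/d^s$ in $\Omega$ and $V=0$ elsewhere. By Lemma~\ref{lem.finite}, $V\in L^p(B_{5/4})$. For $t>0$ put
\[
A_t=\{x\in B_R:V(x)>tg(x)\}=\{x\in B_R:u(x)>tW(x)\}\subset\Omega.
\]

\begin{proposition}\label{prop.level}
Let $\Lambda=2^{N+3}$ and $\beta=N+\frac{Nn}{s(p-1)}$. For every $\varepsilon\in(0,1)$ there are $\delta=\delta(n,s,p,\varepsilon)>0$ and $c_\varepsilon\ge1$ with the following property. If $\Omega$ is exterior $(\delta,R_0)$-flat, $1\le\rho<R\le1+R_0$ and $t\ge t_0\coloneqq c_\varepsilon(R-\rho)^{-\beta}$, then
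\begin{equation}\label{eq.level}
t^p\,|\{V>\Lambda t\}\cap B_\rho|\le c\,t\,|A_t|^{s/n}\int_{A_t}|f|\,dx+\varepsilon\int_{A_t}(tg)^p\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta\in(0,1/2]$ and $\theta\in(0,1/6]$ be parameters, to be fixed at the end, and take $\delta$ from Lemma~\ref{lem.barrier}. Write
\[
A=A_t,\qquad M=\int_A(tg)^p\,dx\le\int_{B_R}V^p\,dx<\infty.
\]
Since $\{V>\Lambda t\}\cap B_\rho\subset A$, we may assume that $|A|>0$.

\medskip
\textbf{Step 1: The height of truncation.}
Define $r_0$ and $r_1$ by
\[
r_0^{s(1-s)}=\theta(R-\rho)^{n+sp},\qquad|B_{r_1/2}|=2|A|,
\]
and set
\[
r=\min\{r_0,r_1\},\qquad h=tr^s.
\]
Note that $r_0\le(R-\rho)/6$ and $h\le ct|A|^{s/n}$. We claim that
\begin{equation}\label{eq.half}
|A\cap\{d>r/2\}|\le\tfrac12|B_{r/2}|.
\end{equation}
This is clear if $r=r_1$. If $r=r_0$, then $u>t(r_0/2)^s$ on the set in question, so its measure is at most $c(tr_0^s)^{1-p}$ by \eqref{eq.tail}. Thus \eqref{eq.half} holds as soon as
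\[
t\ge c\,r_0^{-s-n/(p-1)}=c_\theta(R-\rho)^{-\beta}.
\]
We take the right-hand side as $t_0$. In particular, $t\ge1$.

By the choice of $N$, we have $\ell^{-n-sp}=(R-\rho)^{-n-sp}g^{1-s}$. Since $h\le tr_0^s\le tg$, it follows that
\begin{equation}\label{eq.absorb}
h\,\ell^{-n-sp}\le h^{1-s}(tg)^s\ell^{-n-sp}\le\theta\,tg\qquad\text{in }B_R.
\end{equation}
Together with $\ell\le1\le tg$, this inequality will absorb all errors caused by the localization.

\medskip
\textbf{Step 2: The test function.}
Let
\[
\phi=\min\{(u-tW)_+,h\}\ \text{ in }B_R,\qquad\phi=0\ \text{ in }\R^n\setminus B_R.
\]
Write
\[
b=\phi(x)-\phi(y),\qquad\Gamma=\{(x,y):b>0\},\qquad a=t(W(x)-W(y))\ \text{ on }\cP.
\]
On $\Gamma$ we have $x\in A$ and $b\le\phi(x)\le h$. Since truncation is nondecreasing and $1$-Lipschitz,
\begin{equation}\label{eq.mono}
u(x)-u(y)\ge a+b\qquad\text{on }\Gamma\cap\cP.
\end{equation}

The small jumps will produce the error
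\begin{equation}\label{eq.L}
L\coloneqq\iint_{\Gamma\cap\cS}|a|^{p-1}\min\{|a|,h\}\,K\le c\big(\eta^{p(1-s)}+\theta\big)M.
\end{equation}
To prove this bound, fix $x\in A$ and integrate in $y$. If $d(x)\le\ell(x)$, then \eqref{eq.small} with $\gamma=p$ gives at most $c\,\eta^{p(1-s)}(tg(x))^p$. If $d(x)>\ell(x)$, we use $\min\{|a|,h\}\le|a|^sh^{1-s}$. Then \eqref{eq.small} with $\gamma=p-1+s$ and \eqref{eq.absorb} give at most
\[
c\,h^{1-s}(tg(x))^{p-1+s}\ell(x)^{-sp}\le c\,\theta\,(tg(x))^p.
\]

We now check that $\phi$ is admissible. On $A$ we have $\phi\le u\le V$, and $h\ell^{-sp}\le tg<V$ by \eqref{eq.absorb}. Hence
\begin{equation}\label{eq.fin}
\int_A\phi\,u^{p-1}\zeta^{-sp}\,dx\le\int_A\big(V^p+h\ell^{-sp}V^{p-1}\big)\,dx\le2\int_{B_R}V^p\,dx<\infty.
\end{equation}
On $\Gamma\cap\cS$, \eqref{eq.mono} gives $b\le|u(x)-u(y)|+\min\{|a|,h\}$. On $\Gamma\setminus\cS$ we use $b\le\phi(x)$ and \eqref{eq.sep}. Therefore
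\[
\iint_\Gamma b^pK\le c\,[u]_{W^{s,p}(B_2)}^p+cL+c_\eta\int_A\phi^p\zeta^{-sp}\,dx<\infty,
\]
and so $\phi\in X_0^{s,p}(\Omega\cap B_2)$.

\medskip
\textbf{Step 3: Testing the equation.}
As $\phi$ is bounded and vanishes outside $B_{5/4}$, the double integral in \eqref{eq.weak} converges absolutely. By \eqref{eq.large} and \eqref{eq.fin}, so does $\iint_\cL J(a)\phi(x)K$. Put
\[
Q=\big[J(u(x)-u(y))-\chi_{\cL}J(a)\big]\,b\qquad\text{on }\Gamma\cap\cP.
\]
By symmetry in $x$ and $y$, equation \eqref{eq.weak} becomes
\begin{equation}\label{eq.split}
\frac12\int_Af\phi\,dx
=\iint_{\Gamma\setminus\cP}J(u(x)-u(y))\,bK+\iint_{\Gamma\cap\cL}J(a)\,bK+\iint_{\Gamma\cap\cP}QK
\eqqcolon I_1+I_2+I_3.
\end{equation}
On $\Gamma$ we have $u(x)>0$, and hence $J(u(x)-u(y))\ge-|u(y)|^{p-1}$. By \eqref{eq.inP}, \eqref{eq.tail} and \eqref{eq.absorb},
\begin{equation}\label{eq.I1}
I_1\ge-c\int_Ah\,\ell^{-n-sp}\,dx\ge-c\,\theta M.
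\end{equation}
Since $\cL$ is symmetric and $J(a)$ is antisymmetric, \eqref{eq.super} and \eqref{eq.absorb} give
\begin{equation}\label{eq.I2}
I_2=\int_A\phi(x)\int_{\cL_x}J(a)K\,dy\,dx\ge-c_\eta\int_Ah\,(tg)^{p-1}\ell^{-sp}\,dx\ge-c_\eta\,\theta M.
\end{equation}

\medskip
\textbf{Step 4: Estimate of $I_3$.}
By \eqref{eq.mono}, we have $Q\ge0$ on $\Gamma\cap\cL$. On $\Gamma\cap\cS$ we have $Q\ge J(a+b)b$. The last expression is negative only if $a<-b$, and then $|a+b|\le|a|$ and $b\le\min\{|a|,h\}$. Thus the negative part of $Q$ contributes at most $L$ in absolute value.

For the positive part, let $x\in B_\rho$ with $V(x)>\Lambda t$, and put $\sigma=\min\{d(x),r\}$. Then
\begin{equation}\label{eq.room}
|B_{2\sigma}(x)\setminus A|\ge\sigma^n/c.
\end{equation}
If $d(x)\le r$, this follows from Lemma~\ref{lem.geo}(i), because $A\subset\Omega$. If $d(x)>r$, it follows from \eqref{eq.half}, because $B_{r/2}(x)\subset\{d>r/2\}$.

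Take $y\in B_{2\sigma}(x)\setminus A$. Since $2\sigma\le(R-\rho)/3=\ell(x)/3$, we have $(x,y)\in\cP$. By \eqref{eq.W},
\[
u(y)\le tW(y)\le3\cdot2^NtW(x),
\]
whereas $u(x)>\Lambda tW(x)$ and $W(x)=d(x)^s$. Consequently
\[
u(x)-u(y)\ge2tW(x),\qquad a\le tW(x),\qquad b=\phi(x)\ge t\sigma^s.
\]
So $(x,y)\in\Gamma\cap\cP$ and
\[
Q\ge(2^{p-1}-1)(tW(x))^{p-1}t\sigma^s\ge t^p\sigma^{sp}/c.
\]
Since $K\ge(2\sigma)^{-n-sp}$, \eqref{eq.room} shows that the integral of $QK$ over these $y$ is at least $t^p/c$. Integrating in $x$, we obtain
\begin{equation}\label{eq.I3}
I_3\ge c^{-1}t^p\,|\{V>\Lambda t\}\cap B_\rho|-L.
\end{equation}

\medskip
\textbf{Step 5: Conclusion.}
The left-hand side of \eqref{eq.split} is at most $h\int_A|f|\,dx$. Combining this with \eqref{eq.L}, \eqref{eq.I1}, \eqref{eq.I2} and \eqref{eq.I3}, we get
\[
t^p\,|\{V>\Lambda t\}\cap B_\rho|\le c\,t\,|A|^{s/n}\int_A|f|\,dx+\big(c\,\eta^{p(1-s)}+c_\eta\theta\big)M.
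\]
Choose first $\eta$ and then $\theta$, depending only on $n,s,p,\varepsilon$, so that the last bracket is at most $\varepsilon$. This fixes $\delta$ and $c_\varepsilon$, and proves \eqref{eq.level}.
\end{proof}

\section{Boundary integrability of $u/d^s$}\label{sec.proof}

It remains to integrate \eqref{eq.level} with respect to $t$.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By homogeneity we may assume that $\widetilde E(u;B_2)\le1$ and $\|f\|_{L^q(\Omega\cap B_2)}\le1$. Since $-u$ solves \eqref{eq.main} with right-hand side $-f$, it suffices to bound $\|V\|_{L^m(B_1)}$.

We have $q>1$. With $q'=q/(q-1)$, the definition of $m$ reads
\begin{equation}\label{eq.exp}
\frac{p-1}{m}=\frac1q-\frac sn,\qquad\text{that is,}\qquad 1-\frac sn=\frac1{q'}+\frac{p-1}{m}.
\end{equation}
Moreover $m\ge p$, because $1/q-s/n\le1-1/p$. For $sp<n$ this inequality is the assumption $q\ge p_*$, and for $sp\ge n$ it follows from $q>1$.

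As we do not yet know that $V\in L^m$, we fix $T>0$ and use
\[
\omega(t)=t^p\min\{t,T\}^{m-p},\qquad\Phi(\rho)=\int_{B_\rho}\omega(V)\,dx.
\]
By Lemma~\ref{lem.finite}, $\Phi(1+R_0)<\infty$. The function $\omega(t)/t^m$ is nonincreasing and at most $1$. The function $\omega(t)/t^p$ is nondecreasing, which gives
\begin{equation}\label{eq.omega}
\int_0^\lambda\omega(t)^\alpha\,\frac{dt}t\le\frac{\omega(\lambda)^\alpha}{p\alpha}\qquad\text{for }\alpha>0,\ \lambda\ge0.
\end{equation}
Let $\varepsilon\in(0,1)$, take $\delta$ from Proposition~\ref{prop.level}, and let $1\le\rho<R\le1+R_0$. We multiply \eqref{eq.level} by $\omega(t)t^{-p-1}$ and integrate over $t>t_0$.

\medskip
\textbf{Step 1: The left-hand side.}
Where $V>2\Lambda t_0$, we have
\[
\int_{t_0}^{V/\Lambda}\omega(t)\,\frac{dt}t\ge(\log2)\,\omega\Big(\frac V{2\Lambda}\Big)\ge\frac{\log2}{(2\Lambda)^m}\,\omega(V).
\]
Elsewhere $\omega(V)\le(2\Lambda t_0)^m$. By Fubini's theorem,
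\[
\Phi(\rho)\le c\,t_0^m+c\int_{t_0}^\infty|\{V>\Lambda t\}\cap B_\rho|\,\omega(t)\,\frac{dt}t.
\]

\medskip
\textbf{Step 2: The right-hand side.}
By \eqref{eq.omega} and $g\ge1$,
\[
\int_0^\infty\int_{A_t}g^p\,dx\,\omega(t)\,\frac{dt}t\le\int_{B_R}g^p\,\omega(V/g)\,dx\le\Phi(R).
\]
For the term containing $f$, note that $A_t\subset\{V>t\}\cap B_R$, so that $|A_t|\le\Phi(R)/\omega(t)$. Also $\omega(t)^{1-s/n}\le t^{p-1}\omega(t)^{1/q'}$ by \eqref{eq.exp}. Fubini's theorem, \eqref{eq.omega} and H\"older's inequality then give
\begin{align*}
\int_0^\infty\frac{\omega(t)}{t^p}\,|A_t|^{s/n}\int_{A_t}|f|\,dx\,dt
&\le\Phi(R)^{s/n}\int_{B_R}|f|\int_0^V\omega(t)^{1/q'}\,\frac{dt}t\,dx\\
&\le c\,\Phi(R)^{s/n+1/q'}=c\,\Phi(R)^{1-(p-1)/m}.
\end{align*}

\medskip
\textbf{Step 3: Conclusion.}
Steps 1 and 2, together with Young's inequality, yield
\[
\Phi(\rho)\le c\,\varepsilon\,\Phi(R)+c_\varepsilon(R-\rho)^{-m\beta},
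\]
with constants independent of $T$ and $R_0$. We fix $\varepsilon=\varepsilon(n,s,p,q)$ so that $c\,\varepsilon\le2^{-m\beta-1}$. This fixes $\delta=\delta(n,s,p,q)$. Iterating along the radii $\rho_j=1+(1-2^{-j})R_0$, we find
\[
\Phi(1)\le2^{-(m\beta+1)k}\,\Phi(1+R_0)+c\,R_0^{-m\beta}\sum_{j=0}^{k-1}2^{-j}\qquad\text{for all }k\ge1.
\]
Letting $k\to\infty$ and then $T\to\infty$, we conclude that $\|V\|_{L^m(B_1)}\le c\,R_0^{-\beta}$. This proves the theorem.
\end{proof}

\end{document}
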